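\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=2.3cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\muSupp}{\mu supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cor}{\Bbbk}
\newcommand{\Derb}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\spa}{\vspace{1.2ex}\noindent}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Microlocal submersions: a metric characterization\\ and a counterexample to Jubin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

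\begin{document}
\maketitle

\begin{abstract}
We prove that the microsupport of a sheaf on a product contains no nonzero covector of the form $(0,\eta)$ if and only if the cohomology of its slices satisfies a Lipschitz estimate.
This extends Jubin's characterization of Lipschitz continuity from graphs to all sheaves, and it describes microlocal submersions in metric terms.
Jubin conjectured that microlocal submersions are the maps with Lipschitz local sections.
We construct, for $n\geq 6$ and $m\geq n+5$, a Lipschitz microlocal submersion $\R^m\to\R^n$ that has no continuous section over any nonempty open set.
\end{abstract}

\tableofcontents

\section*{Introduction}

The microsupport of M.~Kashiwara and P.~Schapira \cite{KS} provides every closed subset of a manifold, however irregular, with a substitute for a conormal bundle.
B.~Jubin \cite{Jub} applied it to graphs.
The \textbf{conormal} of a continuous map $f\colon M\to N$ with graph $\Gamma_f$ is
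\[
\Lambda_f:=\muSupp(\cor_{\Gamma_f})\subseteq T^*M\times T^*N,
\]
where $\cor$ is a ring of coefficients.
Jubin proved that $f$ is locally Lipschitz exactly when $\Lambda_f$ contains no nonzero covector $(\xi,0)$.
He called $f$ a \textbf{microlocal submersion} when $\Lambda_f$ contains no nonzero covector $(0,\eta)$.
Such maps behave like submersions for the operations on sheaves: they can be composed, and $f^{-1}G\otimes\omega_{M/N}\simeq f^!G$ for every sheaf $G$ on $N$.
Their geometric meaning was left open.
Jubin conjectured that they are the continuous maps admitting Lipschitz local sections, and showed that they are open when $\dim N=1$ \cite[\S4.2]{Jub}.

We determine this geometric meaning and we disprove the conjecture.
A map is a microlocal submersion when cycles can be moved from one fiber to the next at bounded speed.
This does not imply the existence of sections of any regularity.
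Our main result is the following.

\begin{quote}\itshape
If $n\geq6$ and $m\geq n+5$, there is a Lipschitz map $\R^m\to\R^n$ which is a microlocal submersion for every $\cor$ and has no continuous section over any nonempty open subset of $\R^n$.
\end{quote}

Section~\ref{sec:background} lists the results that we quote.

In Section~\ref{sec:families}, we consider an arbitrary sheaf $F$ on $\R^m\times\R^n$.
We show that $\muSupp(F)$ contains no nonzero covector $(0,\eta)$ if and only if, locally, there is a constant $C$ such that the restriction
\[
H^*\big(B(x,Cr)\times(A,\{y\});F\big)\longrightarrow H^*\big(B(x,r)\times(A,\{y\});F\big)
\]
is zero whenever $r$ is small and $A\subseteq B(y,r)$ is a compact convex set containing $y$.
When $F$ is the constant sheaf on the graph of a map $\R^n\to\R^m$, this is Jubin's criterion for Lipschitz continuity.

In Section~\ref{sec:submersions}, we apply the same theorem to the graph of a map $\R^m\to\R^n$.
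We find that microlocal submersions are open at a linear rate in all dimensions.
They have Lipschitz local sections if $n=1$, and continuous local sections if $0\leq m-n\leq2$.

In Section~\ref{sec:real}, we build a microlocal submersion $\R^6\to\R$, linear outside a ball, whose zero level is the connected sum of $\R^5$ with a homology sphere $\Sigma$ that is not simply connected.

Section~\ref{sec:main} proves the main result.
As the base point runs over a small crumpled sphere, we let a tiny copy of $\Sigma$ sweep across a fixed region of the fiber.
A section staying in that region would give a map $S^5\to\Sigma$ of degree $\pm1$, and there is no such map.
The modification can be made without loss in the bounds on the conormal, so it can be repeated infinitely often.

\paragraph{Related work}
The estimate in Section~\ref{sec:families} is modeled on the interleaving distances of \cite{KS2,PS}, whose behavior with respect to microsupports is studied in \cite{AI,GV}.
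Its necessity is a standard propagation argument; the point of the theorem is its sufficiency.
In degree zero it reduces to metric regularity, for which Mordukhovich \cite{Mor} gave a criterion in terms of normal cones.
The classical existence theorem for sections is Michael's \cite{Mic}, which asks the fibers to be uniformly locally connected in the homotopical sense.
Our example shows that homology cannot replace homotopy there, even for Lipschitz maps between Euclidean spaces.
Families of manifolds whose fundamental group jumps while their homology does not are known in geometric topology; see \cite{DT}.

\section{Background material}\label{sec:background}

\subsection{Notation and conventions}

The ring $\cor$ is nonzero, commutative, and of finite global dimension.
A sheaf on $E$ is an object of $\Derb(\cor_E)$.
Norms are Euclidean and covectors are identified with vectors.
We write $B(x,r)$ for a \emph{closed} ball.
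Cubes are closed with sides parallel to the axes, and $\lambda Q$ is the dilate of a cube $Q$ about its center.
If $T$ is a surjective linear map, $T^+$ is its right inverse with image $(\ker T)^\perp$.

For closed sets $Z_0\subseteq Z_1\subseteq E$, we set $H^*(Z_1,Z_0;F):=H^*(E;F_{Z_1\setminus Z_0})$, and we abbreviate $(B\times Z_1,B\times Z_0)$ to $B\times(Z_1,Z_0)$.
These groups have the usual restriction maps and exact sequences, and they turn decreasing intersections of compact pairs into inductive limits.
For a compact pair and the constant sheaf, they are the \v Cech cohomology groups.

\subsection{Microsupport of sheaves}

A covector lies outside $\muSupp(F)$ when it has a neighborhood $W$ such that $(\mathrm R\Gamma_{\{\varphi\geq0\}}F)_z=0$ for all $z$ and all smooth $\varphi$ with $\varphi(z)=0$ and $(z,d\varphi(z))\in W$.
We use the following facts from \cite[Ch.~V]{KS}.

\begin{enumerate}
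\item[(M1)] (\S5.3) If $D$ is closed and convex and $(z,\zeta)\in\muSupp(\cor_D)$, then $\langle\zeta,z'-z\rangle\geq0$ for all $z'\in D$.
\item[(M2)] (5.4.1, 5.4.4, 5.4.14) The microsupport of an external product lies in the product of the microsupports.
If $p$ is smooth and proper on the support of $F$, every covector of $\muSupp(\mathrm Rp_*F)$ pulls back, at some point, to a covector of $\muSupp(F)$.
If $\muSupp(F)\cap-\muSupp(G)$ lies in the zero section, then $\muSupp(F\otimes^{\mathrm L}G)\subseteq\muSupp(F)+\muSupp(G)$.
\item[(M3)] (5.4.19) If $\varphi$ is smooth and proper on the support of $F$, and $d\varphi\notin\muSupp(F)$ on $\{a\leq\varphi<b\}$, then $H^*(\{\varphi<b\};F)\simeq H^*(\{\varphi<a\};F)$.
\item[(M4)] (5.1.1) Let $\gamma$ be a proper closed convex cone on which a covector $\zeta$ is negative away from $0$, and let $H:=\{\zeta\geq-\epsilon\}$ with $\epsilon>0$.
If $H^*\big((z+\gamma)\cap H,(z+\gamma)\cap\partial H;F\big)=0$ for all $z$ near $0$, then $(0,\zeta)\notin\muSupp(F)$.
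\end{enumerate}

\subsection{Results from topology}

\begin{enumerate}
\item[(T1)] (Relative $h$-cobordism theorem \cite{Sma}.) Consider a compact simply connected smooth $h$-cobordism of dimension at least $6$ between manifolds with boundary.
A product structure on its lateral boundary extends to the whole cobordism.
\item[(T2)] (Nash--Kuiper theorem \cite{Kui}.) For $n\geq3$, a round sphere of dimension $n-1$ and of any radius has a $C^1$ isometric embedding into any ball of $\R^n$.
\item[(T3)] (\cite[Thm.~V.16.32]{Bre}.) A second countable homology manifold over a field is a topological manifold if its dimension is at most $2$.
\item[(T4)] (\cite[Thm.~1.2]{Mic}.) Let $f\colon M\to N$ be a continuous open map between manifolds.
Assume that every neighborhood $U'$ of a point of $M$ contains a neighborhood $U$ of that point such that, for all $y$, every map from a sphere to $U\cap f^{-1}(y)$ is null-homotopic in $U'\cap f^{-1}(y)$.
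Then $f$ has a continuous local section through every point.
\end{enumerate}

The last two results are used only in Proposition~\ref{prop:low}.

\section{Lipschitz families of sheaves}\label{sec:families}

We regard a sheaf $F$ on $\R^m\times\R^n$, with $m,n\geq1$, as a family of sheaves on $\R^m$ parametrized by $\R^n$.
Points are written $(x,y)$ and covectors $(\xi,\eta)$.

\subsection{Definition and statement}

\begin{definition}
The sheaf $F$ is a \textbf{Lipschitz family} at $z_0$ if there is $C\geq1$ such that the restriction
\begin{equation}\label{eq:family}
H^*\big(B(x,Cr)\times(A,\{y\});F\big)\longrightarrow H^*\big(B(x,r)\times(A,\{y\});F\big)
\end{equation}
is zero for all $(x,y,r)$ near $(z_0,0)$ with $r>0$ and all compact convex sets $A$ with $y\in A\subseteq B(y,r)$.
\end{definition}

\begin{theorem}\label{thm:family}
A sheaf $F$ is a Lipschitz family at $z_0$ if and only if the fiber of $\muSupp(F)$ over $z_0$ contains no covector $(0,\eta)$ with $\eta\neq0$.
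\end{theorem}

Each implication rests on one lemma.

\subsection{Two lemmas}

Given $K>0$ and $x,y,r,A$ as above, we define the compact convex sets
\begin{equation}\label{eq:D}
\begin{aligned}
D&:=\{(x',y')\in\R^m\times A\mid |x'-x|+(K+1)|y'-y|\leq(K+2)r\},\\
D_0&:=B(x,(K+2)r)\times\{y\}.
\end{aligned}
\end{equation}
For $C=K+2$, the map \eqref{eq:family} factors through $H^*(D,D_0;F)$.

\begin{lemma}\label{lem:propagation}
If $|\eta|\leq K|\xi|$ on $\muSupp(F)$ over a neighborhood of $D$, then $H^*(D,D_0;F)=0$.
\end{lemma}

\begin{proof}
If $(x',y')\in D$, then $D$ contains $B(x',(K+1)|y'-y|)\times\{y\}$.
By (M1), a covector $(\xi,\eta)$ of $\muSupp(\cor_D)$ at $(x',y')$ satisfies
\[
\langle\eta,y'-y\rangle\leq-(K+1)\,|\xi|\,|y'-y|.
\]
Hence (M2) applies to $F_D=F\otimes\cor_D$ over $\{y'\neq y\}$.
Let $G$ be the direct image of $F_D$ on $\R^n$.
A covector of $\muSupp(G)$ at $y'\neq y$ is a sum $\eta_1+\eta_2$ with $(-\xi,\eta_1)\in\muSupp(F)$ and $(\xi,\eta_2)\in\muSupp(\cor_D)$, so its scalar product with $y'-y$ is nonpositive.
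By (M3) for the function $|y'-y|^2$, the cohomology of $G$ on $\R^n$ restricts isomorphically to every open ball centered at $y$, hence to the stalk $G_y$.
This says that $H^*(D;F)\simeq H^*(D_0;F)$.
\end{proof}

The second lemma is a version of the classical acyclic carrier argument in which the scales are recorded.

\begin{lemma}\label{lem:covering}
Let $q\geq1$, $\lambda\geq1$ and $N:=2^q$.
There is $\mu=\mu(q,\lambda)\geq1$ with the following property.
Let $\ell>0$ and let $G_N\to\dots\to G_0$ be morphisms of sheaves on $\R^q$.
Assume that $H^*(\lambda Q;G_{j+1})\to H^*(Q;G_j)$ is zero for all $j$ and all cubes $Q$ with side in $[\ell,\mu\ell]$.
Then $H^*(\R^q;G_N)\to H^*(\R^q;G_0)$ is zero.
\end{lemma}

\begin{proof}
Set $\lambda_0:=\lambda$, $\lambda_{i+1}:=3\lambda_i^2$ and $\mu:=\lambda_q$.
We show by induction on $i$ that
\[
H^*(\R^i\times\lambda_iP;G_{j+2^i})\longrightarrow H^*(\R^i\times P;G_j)
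\]
is zero for every cube $P\subseteq\R^{q-i}$ with side $\ell'\in[\ell,\mu\ell/\lambda_i]$.
The case $i=0$ is the hypothesis.
The case $i=q$, where $P$ is a point and $\ell'=\ell$, is the conclusion.

To pass from $i$ to $i+1$, let $P\subseteq\R^{q-i-1}$ and omit the factor $\R^i$ from the notation.
For $k\in\Z$, let $s_k:=2\lambda_i\ell'k$, let $I_k:=[s_k,s_{k+1}]$, and let $J_k$ be the closed interval of length $\lambda_i\ell'$ centered at $s_k$.
The $J_k$ are disjoint, and $I'_k:=J_k\cup I_k\cup J_{k+1}$ has length $3\lambda_i\ell'$.

Let $\alpha\in H^*(\R\times\lambda_{i+1}P;G_{j+2^{i+1}})$.
By the induction hypothesis for the cubes $I'_k\times3\lambda_iP$, the image of $\alpha$ in $H^*(\R\times\lambda_iP;G_{j+2^i})$ vanishes on each $I'_k\times\lambda_iP$.
It therefore lifts to a class $\beta$ on $(\R,\bigcup_kJ_k)\times\lambda_iP$.
For the same reason, the restriction of $\beta$ to $(I'_k,J_k\cup J_{k+1})\times\lambda_iP$ is the coboundary of a class on $(J_k\cup J_{k+1})\times\lambda_iP$.
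By the induction hypothesis again, that class dies in $H^*(\partial I_k\times P;G_j)$.
So $\beta$ dies in
\[
H^*\big((\R,\{s_k\}_k)\times P;G_j\big)=\prod_kH^*\big((I_k,\partial I_k)\times P;G_j\big),
\]
and $\alpha$ dies in $H^*(\R\times P;G_j)$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Assume the condition on the microsupport.
Since $\muSupp(F)$ is a closed cone, an inequality $|\eta|\leq K|\xi|$ holds on it near $z_0$, and Lemma~\ref{lem:propagation} shows that $F$ is a Lipschitz family.

Conversely, let $F$ be a Lipschitz family at $z_0=0$ and let $\eta$ be a unit covector.
Choose orthonormal coordinates $y=(y',t)$ with $\eta=dt$, and set $w:=(x,y')\in\R^q$, where $q:=m+n-1$.

\spa
(i) Set $\lambda:=2C^2\sqrt{m+n}$.
Let $Q\subseteq\R^q$ be a cube of side $\ell'$ and let $0\leq b-a\leq\ell'$.
We claim that, if $\lambda Q\times[a,b]$ is close enough to the origin, then
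\begin{equation}\label{eq:box}
H^*\big(\lambda Q\times([a,b],\{a\});F\big)\longrightarrow H^*\big(Q\times([a,b],\{a\});F\big)
\quad\text{is zero.}
\end{equation}
Write $Q=Q_1\times Q_2\subseteq\R^m\times\R^{n-1}$ and let $x$ be the center of $Q_1$.
Set $A:=Q_2\times[a,b]$, $A_0:=Q_2\times\{a\}$ and $r:=\sqrt{m+n}\,\ell'$, and pick $y\in A_0$.
For a ball $B$, there is an exact sequence
\[
H^{*-1}(B\times(A_0,\{y\});F)\to H^*(B\times(A,A_0);F)\to H^*(B\times(A,\{y\});F).
\]
Passing from $B(x,C^2r)$ to $B(x,Cr)$ kills the right-hand term, and passing from $B(x,Cr)$ to $B(x,r)$ kills the left-hand term.
The two steps together kill the middle term, which proves \eqref{eq:box}.

\spa
(ii) Let $N$ and $\mu$ be given by Lemma~\ref{lem:covering} and set $\kappa:=1/(2N\lambda\mu\sqrt q)$.
We check (M4) for the cone $\gamma:=\{t\leq-\kappa|w|\}$ and for a small $\epsilon$.
Fix a point $(w_1,t_1)$ of norm less than $\epsilon$ and set
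\[
\varphi:=t+\kappa|w-w_1|,\qquad F':=F_{\{t>-\epsilon\}},\qquad V(c):=H^*(\{\varphi\leq c\};F').
\]
One has $V(c)=0$ for $c\leq-\epsilon$, and we must prove that $V(t_1)=0$.

Let $c\leq t_1$ and $0<\ell\leq\epsilon$, and set $\delta:=\ell/(2N)$.
For $0\leq j\leq N$, let $G_j$ be the direct image on $\R^q$ of the compactly supported sheaf
\[
F'_{\{c+j\delta-\ell<\varphi\leq c+j\delta\}}.
\]
Restriction of pairs gives morphisms $G_{j+1}\to G_j$.
Let $Q$ be a cube with side in $[\ell,\mu\ell]$.
By the choice of $\kappa$, the function $\kappa|w-w_1|$ maps $\lambda Q$ into an interval $[h,h+\delta]$ with $h\geq0$.
Over $\lambda Q$, we thus have
\[
\{\varphi\leq c'\}\subseteq\{t\leq c'-h\}\subseteq\{\varphi\leq c'+\delta\}\qquad\text{for all }c'.
\]
Set $b:=c+j\delta-h$.
If $b\leq-\epsilon$, then $H^*(Q;G_j)=0$.
Otherwise $h\leq3\epsilon$, so $\lambda Q$ is close to the origin, and $H^*(\lambda Q;G_{j+1})\to H^*(Q;G_j)$ factors through the map \eqref{eq:box} with $a:=\max(b-\ell,-\epsilon)$.
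By Lemma~\ref{lem:covering}, the map $H^*(\R^q;G_N)\to H^*(\R^q;G_0)$ is zero.

It follows that a class of $V(c+\ell/2)$ which dies in $V(c-\ell/2)$ already dies in $V(c)$.
We apply this to $c=t_1-j\ell/2$, with $j$ decreasing from a large integer to $0$, and find that $V(t_1+\ell/2)\to V(t_1)$ is zero.
Since $V(t_1)$ is the inductive limit of the groups $V(t_1+\ell/2)$ as $\ell\to0$, it vanishes.
\end{proof}

\begin{example}\label{ex:degreezero}
Let $F=\cor_Z$ with $Z$ closed.
Let $(x,y')\in Z$, and take $A=[y,y']$ and $r=|y-y'|>0$.
If $B(x,Cr)\times\{y\}$ misses $Z$, then the class $1\in H^0$ survives under \eqref{eq:family}.
Hence a Lipschitz family satisfies, locally,
\begin{equation}\label{eq:degreezero}
\dist\big(x,\{x'\mid(x',y)\in Z\}\big)\leq C|y-y'|\qquad\text{for }(x,y')\in Z.
\end{equation}
If $Z=\{(g(y),y)\}$ with $g$ continuous, this says that $g$ is Lipschitz.
Conversely, if $g$ is $C_0$-Lipschitz and $B(x,r)\times A$ meets $Z$, then the source of \eqref{eq:family} is $H^*(A,\{y\};\cor)=0$ for $C=1+2C_0$.
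So Theorem~\ref{thm:family} contains the microlocal criterion of \cite[Thm.~6.8]{Jub}.
\end{example}

\section{Microlocal submersions}\label{sec:submersions}

The statements of this section are local.
We take $M$ open in $\R^m$ and $f\colon M\to\R^n$ continuous, and we identify $\Gamma_f$ with $M$.

\subsection{Characterization}

For $F=\cor_{\Gamma_f}$, Theorem~\ref{thm:family} reads as follows.

\begin{corollary}\label{cor:char}
The map $f$ is a microlocal submersion if and only if, for each $x_0\in M$, there is $C\geq1$ such that the inclusion of pairs
\[
B(x,r)\cap\big(f^{-1}(A),f^{-1}(y)\big)\subseteq B(x,Cr)\cap\big(f^{-1}(A),f^{-1}(y)\big)
\]
induces zero in \v Cech cohomology with coefficients in $\cor$, for all $(x,y,r)$ near $(x_0,f(x_0),0)$ with $r>0$ and all compact convex sets $A$ with $y\in A\subseteq B(y,r)$.
\end{corollary}

\begin{corollary}\label{cor:open}
A microlocal submersion satisfies $\dist(x,f^{-1}(y))\leq C|f(x)-y|$ locally, so it is open.
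If $n=1$, it has a Lipschitz local section through every point.
\end{corollary}

\begin{proof}
The inequality is \eqref{eq:degreezero}.
Let $n=1$ and $x_0\in M$.
Starting from $x_0$ in both directions, choose points $x_j\in f^{-1}(f(x_0)+j\epsilon)$ with $|x_{j+1}-x_j|\leq C\epsilon$, for $j\epsilon$ in a fixed small interval.
Interpolate linearly, let $\epsilon\to0$ and apply Ascoli's theorem.
\end{proof}

\begin{example}
Lipschitz sections do not suffice to make a map a microlocal submersion.
The function $f(x)=|x_1|-|x_2|$ on $\R^2$ has a Lipschitz section through every point: increase $|x_1|$ to go up and $|x_2|$ to go down.
But $\{f<0\}$ is locally disconnected at the origin, so $\Lambda_f$ contains $(0,1)$ there.
\end{example}

\subsection{Fibers of low dimension}

\begin{proposition}\label{prop:low}
A microlocal submersion with $0\leq m-n\leq2$ has a continuous local section through every point.
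\end{proposition}

\begin{proof}
The vanishing in Lemma~\ref{lem:propagation} persists under extension of scalars.
By Theorem~\ref{thm:family}, we may therefore replace $\cor$ by a residue field.

Set $X_y:=f^{-1}(y)$.
The inclusion $i$ of $M\times\{y\}$ is non-characteristic for $\cor_{\Gamma_f}$, so $i^!\cor_{\Gamma_f}\simeq i^{-1}\cor_{\Gamma_f}[-n]$ by \cite[Prop.~5.4.13]{KS}.
The dualizing complex of $X_y$ is thus $\cor_{X_y}[m-n]$.
By (T3), $X_y$ is a $\cor$-orientable topological manifold of dimension $m-n$.

Let $U'$ be an open neighborhood of a point $x$.
Choose $r$ small, with $B(x,(K+2)r)\subseteq U'$, and an open ball $U\subseteq B(x,r)$ about $x$ such that $f(U)$ has diameter at most $r$.
If $X_y$ meets $U$, then the graph of $f|_U$ lies in the set $D$ of \eqref{eq:D} with $A=B(y,r)$.
By Lemma~\ref{lem:propagation}, the restriction $H^*(U'\cap X_y)\to H^*(U\cap X_y)$ factors through $H^*(U)$.
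So $U\cap X_y\subseteq U'\cap X_y$ induces zero in reduced homology, for all $y$.

Apply this twice to obtain $U\subseteq U'\subseteq U''$.
If $m=n$, then $U\cap X_y$ has at most one point.
If $m>n$, then $U\cap X_y$ lies in one component $W$ of $U'\cap X_y$, and $W$ is not compact.
If $m-n=1$, then $W$ is an interval.
If $m-n=2$, the intersection form of $W$ vanishes, so $W$ is a planar domain.
A simple loop of $U\cap X_y$ is null-homologous in $W$, hence bounds a disc in $W$.
Simple loops generate the fundamental group of a surface, and $W$ is aspherical.
In all cases, (T4) applies.
\end{proof}

\section{A real-valued function}\label{sec:real}

From now on $\cor=\Z$ unless otherwise stated.
We use conical singularities, which the microsupport does not regard as critical, to change the fundamental group of a level set.

\begin{lemma}\label{lem:cone}
Let $h\colon S^5\to\R$ be smooth with $0$ as a regular value, and assume that the two sets $W_\pm:=\{\pm h\geq0\}$ are acyclic.
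Then $u_0(z):=|z|\,h(z/|z|)$ is a Lipschitz microlocal submersion on $\R^6$.
\end{lemma}

\begin{proof}
Away from $0$, the function $u_0$ is smooth and $|\nabla u_0|^2=h^2+|\nabla h|^2$ is bounded above and below by positive constants.
It remains to test covectors $(\xi,\eta)$ at the origin with $|\xi|<\epsilon|\eta|$, for a small fixed $\epsilon$.

Let $\varphi$ be a smooth function vanishing at the origin with this differential.
Then $\varphi(z,u_0(z))=\eta\,(u_0(z)+e(z))$, where $e(0)=0$ and $|\nabla e|\leq2\epsilon$ near $0$.
For all small $\rho>0$, the function $\omega\mapsto(u_0+e)(\rho\omega)/\rho$ on $S^5$ is $C^1$-close to $h$.
So $0$ is a regular value of it, and the two sides of its zero set are isotopic to $W_\pm$.
The intersection of $\{\varphi(z,u_0(z))<0\}$ with a small open ball is therefore a bundle over an interval with acyclic fiber, and it is acyclic.
This gives $(\mathrm R\Gamma_{\{\varphi\geq0\}}\Z_{\Gamma_{u_0}})_0=0$.
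\end{proof}

\begin{proposition}\label{prop:u}
There are a Lipschitz function $u\colon\R^5\times\R\to\R$ and a constant $K\geq1$ with the following properties.
\begin{enumerate}
\item $u(x,t)=t$ outside a compact subset of the open unit ball.
\item $u$ is smooth except at two points, at which it does not vanish.
\item $|\eta|/K\leq|\zeta|\leq K|\eta|$ for all $(\zeta,\eta)\in\Lambda_u$.
\item Set $X:=u^{-1}(0)\cap B(0,1)$. Then $\Sigma:=X/\partial X$ is a closed connected orientable $5$-manifold, and every map $S^5\to\Sigma$ has degree divisible by $120$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The presentation $\langle a,b\mid a^5=b^3=(ab)^2\rangle$ of the binary icosahedral group defines an acyclic $2$-complex whose fundamental group has order $120$.
Embed it in $S^5$ by general position.
Let $W_+$ be a smooth regular neighborhood, $W_-$ the closure of its complement, and $Y$ their common boundary.
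By Alexander duality, $W_-$ is acyclic.
Since the complex has codimension $3$, the manifold $Y$ is connected and $\pi_1(Y)\to\pi_1(W_+)$ is onto.
Choose $h$ as in Lemma~\ref{lem:cone} for this splitting.

For $R$ large, $\Pi:=\{|z|\leq R,\ |u_0|\leq1\}$ is a manifold with corners.
It is star-shaped, hence contractible.
Its faces $\{u_0=\pm1\}$ are copies of $W_\pm$, and its face $\{|z|=R\}$ is a copy of $Y\times[-1,1]$ on which $u_0$ is the second coordinate.
Set
\[
V:=\Pi\cup_{Y\times[-1,1]}\big(W_+\times[-1,1]\big).
\]
This is a cobordism from $W_-\cup_YW_+=S^5$ to the double $\Sigma:=W_+\cup_YW_+$.
The function $u_0$ and the second coordinate glue to a function $v\colon V\to[-1,1]$, which is a smooth submersion away from the origin.
By van Kampen's theorem, $V$ is simply connected.
By the Mayer--Vietoris sequence, the inclusions of both boundary components are homology isomorphisms.

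\spa
(ii) Glue two copies of $V$ along $\Sigma$, and take the function $v-1$ on the first and $1-v$ on the second.
The result is a simply connected $h$-cobordism between two copies of $S^5$, with a function onto $[-2,2]$ whose zero level is $\Sigma$ and is regular.
Remove the product of a small open ball of $W_+$ with $[-2,2]$.
This changes neither the fundamental group nor the relative homology.
By (T1) and the uniqueness of collars, what remains is diffeomorphic to the product of a closed $5$-ball with $[-2,2]$, in such a way that the function is the second coordinate near the boundary.
Extend it by $t$ and rescale.
We obtain a function $u$ satisfying (1) and (2).

By Lemma~\ref{lem:cone}, $u$ is a Lipschitz microlocal submersion.
With Example~\ref{ex:degreezero} and the compactness in (1), this gives (3).
Finally, $X/\partial X$ is homeomorphic to the double $\Sigma$, which retracts onto $W_+$.
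So $\Sigma$ has a connected covering of degree $120$.
Every map from $S^5$ lifts to this covering, which gives (4).
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\geq6$ and $m\geq n+5$.
There is a Lipschitz map $f\colon\R^m\to\R^n$, as uniformly close to the coordinate projection as one wishes, such that
\begin{enumerate}
\item $f$ is a microlocal submersion for every coefficient ring $\cor$,
\item $f$ has no continuous section over any nonempty open subset of $\R^n$.
\end{enumerate}
\end{theorem}

Composition with a linear projection $\R^m\to\R^{n+5}$ preserves both properties, so we assume $m=n+5$.
We fix $u$, $K$, $X$ and $\Sigma$ as in Proposition~\ref{prop:u} and set $L:=2K$.

\subsection{Obstructing sections in a box}

\begin{definition}
A map $f\colon\R^m\to\R^n$ is \textbf{admissible} if it is $L$-Lipschitz, if it is smooth outside a compact set with nowhere dense image, and if
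\begin{equation}\label{eq:adm}
|\eta|/L<|\xi|<L|\eta|\qquad\text{for all nonzero }(\xi,\eta)\in\Lambda_f.
\end{equation}
A \textbf{box} for $f$ over an open ball $\Omega\subseteq\R^n$ is a smooth open embedding $\psi\colon\R^5\times\Omega\to\R^m$ with $f(\psi(x,y))=y$.
Its \textbf{core} is $\psi(B(0,1)\times\Omega)$.
\end{definition}

Where $f$ is smooth, \eqref{eq:adm} means that $|\eta|/L<|Df^{\intercal}\eta|<L|\eta|$ for $\eta\neq0$.

\begin{proposition}\label{prop:insert}
Let $f$ be admissible, let $\psi$ be a box for $f$ over $\Omega$, and let $\epsilon>0$.
There are an admissible map $g$, a compact set $S\subseteq\Omega$ and a number $0<\delta<\dist(S,\partial\Omega)$ such that
\begin{enumerate}
\item $|g-f|\leq\epsilon$, $g=f$ outside $f^{-1}(\Omega)$, and $g^{-1}(\Omega)=f^{-1}(\Omega)$,
\item no continuous map $\sigma$ from $S$ to the core of $\psi$ satisfies $|g(\sigma(s))-s|<\delta$ for all $s\in S$.
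\end{enumerate}
\end{proposition}

\begin{proof}
Three small parameters $\tau$, $\rho_0$ and $\rho$ will be chosen in this order.
The constants implied by $O(\cdot)$ do not depend on them.
Let $y_0$ be the center of $\Omega$.
By compactness, there is $L'$ with $K\leq L'<L$ such that $|\eta|/L'\leq|Df^\intercal\eta|\leq L'|\eta|$ near $\psi(B(0,4)\times\{y_0\})$.

\spa
(i) \emph{An almost horizontal sphere.}
Use (T2) to embed a round sphere of very large radius in $B(y_0,\tau)$, and approximate the embedding in the $C^1$ topology by a smooth one.
Let $S$ be the image and $\nu$ a unit normal field along $S$.
The first five coordinates of the round sphere, after rescaling, give a smooth map
\[
\theta\colon S\to B(0,4)\subseteq\R^5\qquad\text{with}\qquad|d\theta|\leq\tau.
\]
Since $n\geq6$, a five-dimensional hemisphere gives a continuous map $\iota\colon B(0,4)\to S$ with $\theta\circ\iota=\id$.

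For $x\in\R^5$, let $E(x)\colon\R^n\to\R^5$ be the linear map such that the vectors $D\psi_{(x,y_0)}(E(x)v,v)$ are orthogonal to $\ker Df$.
Define
\[
\theta_1(s):=\theta(s)+E(\theta(s))(s-y_0),\qquad p(s):=\psi(\theta_1(s),s),\qquad F_s:=Df_{p(s)}.
\]
Then $f\circ p=\id_S$, $\theta_1=\theta+O(\tau)$, and $dp_s=F_s^+|_{T_sS}+O(\tau)$.

The box provides a smooth orthonormal frame $e_1(s),\dots,e_5(s)$ of $\ker F_s$.
Let $e_0(s)$ be the unit vector orthogonal to $\ker F_s$ and to $F_s^+(T_sS)$ for which $w_0:=F_se_0$ satisfies $\langle w_0,\nu\rangle>0$.
For small $(x,t)\in\R^5\times\R$, the formula
\[
\Theta(s,x,t):=p(s)+\textstyle\sum_ix_ie_i(s)+te_0(s)
\]
parametrizes a tubular neighborhood of $p(S)$.

\spa
(ii) \emph{A convexity property.}
Fix $s$ and write $\eta=\eta'+\eta_0\nu$ with $\eta'\in T_sS$.
Set
\[
a(\eta'):=\max\{\langle\eta',v\rangle\mid v\in T_sS,\ |F_s^+v|\leq1\}.
\]
This is a Euclidean norm, and $|\eta'|/L'\leq a(\eta')\leq L'|\eta'|$.
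If a covector $\xi$ at $p(s)$ pulls back under $\Theta$ to $(\eta',\zeta)\in T^*_sS\times\R^6$, then
\begin{equation}\label{eq:norm}
|\xi|^2=(1+O(\tau))\big(a(\eta')^2+|\zeta|^2\big).
\end{equation}
Indeed, this would hold exactly if $dp_s$ were equal to $F_s^+|_{T_sS}$.

Let $\mathcal W$ be the set of $w\in\R^n$ such that $\langle w,\nu\rangle>0$ and
\begin{equation}\label{eq:W}
|\eta|^2/L'^2\leq a(\eta')^2+\langle\eta,w\rangle^2\leq L'^2|\eta|^2\qquad\text{for all }\eta.
\end{equation}
It contains $\nu$.
It also contains $w_0$, for which the middle term is $|F_s^\intercal\eta|^2$.
We claim that $\mathcal W$ is convex.
The upper bound in \eqref{eq:W} is a convex condition on $w$.
The lower bound is automatic unless $\eta_0^2>L'^2a(\eta')^2-|\eta'|^2$.
The right-hand side here is a nonnegative quadratic form, so this inequality defines the union of a convex cone $\gamma\ni\nu$ and its opposite.
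For $w\in\mathcal W$, the form $\langle\cdot,w\rangle$ does not vanish on $\gamma$, hence is positive there.
So the lower bound amounts to the inequalities
\[
\langle\eta,w\rangle\geq\big(|\eta|^2/L'^2-a(\eta')^2\big)^{1/2}\qquad(\eta\in\gamma),
\]
which are linear in $w$.
This proves the claim.

\spa
(iii) \emph{Normalizing $f$ along the sphere.}
Define $f_1(\Theta(s,x,t)):=s+t\nu(s)$.
For $0\leq\lambda\leq1$, the differential of $((1-\lambda)f+\lambda f_1)\circ\Theta$ at $(s,0,0)$ is
\[
(v,x,t)\longmapsto v+t\big((1-\lambda)w_0+\lambda\nu\big).
\]
By \eqref{eq:norm} and the convexity of $\mathcal W$, the singular values of $(1-\lambda)Df+\lambda Df_1$ along $p(S)$ lie in $[1/L',L']$, up to an error $O(\tau)$.

Choose a smooth function $\chi(r)$ with values in $[0,1]$, equal to $1$ near $r=0$, vanishing for $r\geq\rho_0$, and such that $|r\chi'(r)|\leq\tau$.
Set
\[
f':=f+\chi(|(x,t)|)\,(f_1-f).
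\]
Since $|f_1-f|\leq(L+1)|(x,t)|$, we have $Df'=(1-\chi)Df+\chi Df_1+O(\tau)$ when $\rho_0$ is small.
So $f'$ satisfies \eqref{eq:adm} if $\tau$ and then $\rho_0$ are small.
The same holds for $f_{[\lambda]}:=f+\lambda(f'-f)$ with $0\leq\lambda\leq1$.

The time-dependent vector field $-Df_{[\lambda]}^+(f'-f)$ is supported in the tube of radius $\rho_0$, vanishes on $p(S)$, and has size $O(\rho_0)$.
Its time-one map $\Phi$ satisfies $f'\circ\Phi=f$.
Hence $\psi':=\Phi\circ\psi$ is a box for $f'$.
It has the same image as $\psi$, it is $O(\rho_0)$-close to $\psi$, and $p(s)=\psi'(\theta_1(s),s)$.

\spa
(iv) \emph{The map $g$.}
Take $\rho$ so small that $f'=f_1$ near the tube $T:=\Theta(S\times B(0,\rho))$.
Set $g:=f'$ outside $T$, and on $T$ set
\[
g(\Theta(s,x,t)):=s+\rho\,u(x/\rho,t/\rho)\,\nu(s).
\]
In the coordinates $\Theta$ and $(s,t)\mapsto s+t\nu(s)$, this is the product of $\id_S$ with a rescaled copy of $u$.
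In these coordinates, a covector of $\Lambda_g$ over $T$ therefore has the form $\xi=(-\eta',\zeta)$, $\eta=(\eta',\eta_0)$, with $|\eta_0|/K\leq|\zeta|\leq K|\eta_0|$.
Since $K\leq L'$, the number $a(\eta')^2+|\zeta|^2$ lies between $L'^{-2}$ and $L'^2$ times $|\eta'|^2+\eta_0^2$.
By \eqref{eq:norm}, the map $g$ satisfies \eqref{eq:adm} if $\tau$ and $\rho$ are small.

The map $g$ is locally Lipschitz with $\|Dg\|\leq L$ almost everywhere, so it is $L$-Lipschitz.
Its new singular points are mapped onto two hypersurfaces parallel to $S$ and disjoint from $S$.
Thus $g$ is admissible.
Since $g-f=O(\rho_0)$, property (1) holds for small $\rho_0$.

\spa
(v) \emph{The obstruction.}
In this step, preimages are taken inside the image of $\psi$.
Suppose that $\sigma$ contradicts (2).
For small $\delta$, its values lie in a fixed compact set and are close to $g^{-1}(S)$, near which $g$ is a smooth submersion.
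Lift the segment from $g(\sigma(s))$ to $s$ orthogonally to the fibers, starting at $\sigma(s)$.
If $\delta$ is small enough, this replaces $\sigma$ by a nearby continuous map, still denoted by $\sigma$, with $g\circ\sigma=\id_S$.

The sets $g^{-1}(S)$ and $f'^{-1}(S)$ agree outside $T$.
Inside $T$, they are $\Theta(S\times\rho X)$ and $\Theta(S\times\rho X_0)$, where $X_0$ is the closed unit ball of $\R^5\times\{0\}$.
Collapsing the complement of $T$ to a base point and forgetting $s$ gives continuous maps
\[
c\colon g^{-1}(S)\to X/\partial X=\Sigma
\qquad\text{and}\qquad
c'\colon f'^{-1}(S)\to X_0/\partial X_0=S^5.
\]
The projection $(x,t)\mapsto(x,0)$ from $X$ to $X_0$ is the identity near the boundary.
It induces a map $\varpi\colon g^{-1}(S)\to f'^{-1}(S)$ over $S$ and a map $\bar\varpi\colon\Sigma\to S^5$, with $c'\circ\varpi=\bar\varpi\circ c$.

Write $\varpi(\sigma(s))=\psi'(b(s),s)$, and set $c_s(x):=c'(\psi'(\theta_1(s)+x,s))$.
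The map $c_s\colon\R^5\to S^5$ sends an open disc homeomorphically onto the complement of the base point and sends everything else to the base point.
If the parameters are small enough, this disc lies in $B(0,1)$, and $|b|\leq2$ and $|\theta_1-\theta|\leq1/2$.
So the map $\beta:=(b-\theta_1)\circ\iota$ satisfies $|\beta(x)+x|\leq5/2$ on $B(0,4)$.
Consider the homotopy
\[
x\longmapsto c_{\iota(\lambda x)}\big(\lambda\beta(x)-(1-\lambda)x\big),\qquad x\in B(0,4),\quad0\leq\lambda\leq1.
\]
On $\partial B(0,4)$, the argument has norm at least $3/2$, so the boundary goes to the base point.
At $\lambda=0$, the resulting map $S^5\to S^5$ has degree $\pm1$.
At $\lambda=1$, it is $\bar\varpi\circ c\circ\sigma\circ\iota$.
Moreover, $\sigma\circ\iota$ maps $\partial B(0,4)$ outside $T$, because $|\beta|\geq3/2$ there.
Hence $c\circ\sigma\circ\iota$ defines a map $S^5\to\Sigma$ of degree $\pm1$.
This contradicts Proposition~\ref{prop:u}(4).
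\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) \emph{Construction.}
Fix $\epsilon>0$ and a basis $(U_k)_{k\geq1}$ of nonempty open subsets of $\R^n$.
Fix also a sequence of pairs $(i_k,j_k)$ of positive integers, with $i_k\leq k$, in which every pair occurs infinitely often.
We define admissible maps $f_k$, points $y_k$ and open balls $\Omega_k$ by induction, starting with the projection $f_1$.

Given $f_k$, choose $y_k\in U_k$ outside the image of its singular set.
The fiber $f_k^{-1}(y_k)$ is nonempty, since $f_k-f_1$ is bounded, and $f_k$ is a smooth submersion near it.
Choose boxes $(\psi_{kj})_{j\geq1}$ for $f_k$, over balls containing $y_k$, such that the interiors of their cores cover this fiber.

Let $(i,j):=(i_k,j_k)$.
Choose an open ball $\Omega_k\subseteq B(y_i,1/k)$ inside the base of $\psi_{ij}$, whose closure misses $y_1,\dots,y_k$ and the balls $\overline{\Omega_l}$ for $i\leq l<k$.
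This is possible because those balls miss $y_i$.
By Proposition~\ref{prop:insert}(1) at the steps $i,\dots,k-1$, one has $f_k^{-1}(\Omega_k)=f_i^{-1}(\Omega_k)$, and $f_k=f_i$ on this set.
So $\psi_{ij}$ restricts to a box for $f_k$ over $\Omega_k$.
Apply Proposition~\ref{prop:insert} to this box, with the tolerance
\[
\epsilon_k:=2^{-k-1}\min\big(\epsilon,\delta_1,\dots,\delta_{k-1},\dist(\Omega_k,\{y_1,\dots,y_k\})\big).
\]
We obtain $f_{k+1}$, $S_k$ and $\delta_k$.
The maps $f_k$ converge uniformly to an $L$-Lipschitz map $f$ with $|f-f_1|\leq\epsilon$ and $|f-f_{k+1}|<\delta_k$ for all $k$.

\spa
(ii) \emph{There are no sections.}
For $k\geq i$, the choice of $\epsilon_k$ gives $|f_{k+1}-y_i|\geq(1-2^{-k-1})|f_k-y_i|$ everywhere.
Hence $f^{-1}(y_i)\subseteq f_i^{-1}(y_i)$.

Let $\sigma$ be a continuous section of $f$ over a nonempty open set.
That set contains some $y_i$, and $\sigma(y_i)$ is interior to the core of some $\psi_{ij}$.
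For a large $k$ with $(i_k,j_k)=(i,j)$, the section is defined on $S_k$ and maps $S_k$ into this core.
On $S_k$, we have $|f_{k+1}\circ\sigma-\id|<\delta_k$.
In particular,
\[
\sigma(S_k)\subseteq f_{k+1}^{-1}(\Omega_k)=f_i^{-1}(\Omega_k),
\]
so $\sigma(S_k)$ lies in the core of the box used at step $k$.
This contradicts Proposition~\ref{prop:insert}(2).

\spa
(iii) \emph{The limit is a microlocal submersion.}
Set $r_k:=\sum_{l\geq k}\epsilon_l$.
The closed sets
\[
Z_k:=\{(x,y)\mid|y-f_k(x)|\leq r_k\}
\]
decrease to $\Gamma_f$.
The sheaf $\Z_{Z_k}$ is the direct image of $\Z_{\Gamma_{f_k}}\boxtimes\Z_{B(0,r_k)}$ under $(x,y,v)\mapsto(x,y+v)$.
By (M2) and \eqref{eq:adm}, one has $|\eta|\leq L|\xi|$ on its microsupport.

Let $(D,D_0)$ be any pair \eqref{eq:D}, formed with the constant $L$.
Lemma~\ref{lem:propagation} gives $H^*(D\cap Z_k,D_0\cap Z_k;\Z)=0$ for all $k$.
By continuity of cohomology, $H^*(D\cap\Gamma_f,D_0\cap\Gamma_f;\Z)=0$, and by the universal coefficient formula the same holds over every $\cor$.
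So $\cor_{\Gamma_f}$ is a Lipschitz family at every point, with $C=L+2$.
By Theorem~\ref{thm:family}, $f$ is a microlocal submersion.
\end{proof}

\begin{remark}
Corollary~\ref{cor:open} and Proposition~\ref{prop:low} show that Theorem~\ref{thm:main} requires $n\geq2$ and $m-n\geq3$.
Our proof uses $m-n\geq5$ in Proposition~\ref{prop:u}, and $n\geq6$ to place a five-dimensional disc in a hypersurface of $\R^n$.
We do not determine the least dimensions in which such maps exist.
\end{remark}

\end{document}
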